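\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the determination of a nonlinear diffusion coefficient from one step experiment without a range condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard way to measure the coefficient in $u_t=(a(u)u_x)_x$ is to impose a step change on one face of a slab and record a single function of time. We prove that this determines $a$ on the whole range of the solution, for two types of overposed data. The first is the flux through the driven face, that is, the sorption curve. On an arbitrarily short initial time interval it determines the thickness of the slab and any bounded, measurable, uniformly positive $a$ that is Lipschitz at the initial value. The second is a time trace at any other point, including the permeation flux through the far face. It determines $a$ provided $a$ is smooth near the initial value. Both results are global, and neither requires the sensor to see the values at which $a$ is recovered. As a consequence, one experiment determines both a temperature dependent heat capacity and a temperature dependent conductivity. The proofs reduce the nonlinear problem to an inverse spectral problem, for which we show that one spectrum suffices.
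\end{abstract}

\noindent{\small\textbf{AMS classification:} 35R30, 35K59, 34A55, 80A23.}

\section{Introduction}

A slab $0<x<\ell$ starts in a uniform state, and from time zero on one of its faces is held at a different value. We wish to find the coefficient $a(u)$, $0\le u\le1$, in
\begin{equation}\label{pde}
u_t-(a(u)u_x)_x=0,\qquad u(x,0)=0,\qquad u(0,t)=1 .
\end{equation}
The far face is either sealed or kept at the initial value, and we label the two cases by a sign:
\begin{equation}\label{bc}
a(u)u_x(\ell,t)=0\quad(\sigma=1),\qquad\text{or}\qquad u(\ell,t)=0\quad(\sigma=-1).
\end{equation}
The overposed data are either the flux through the driven face,
\begin{equation}\label{flux}
q(t)=-a(u)u_x(0,t),\qquad t\in(0,T),
\end{equation}
or a time trace at one point $x_0\in(0,\ell]$,
\begin{equation}\label{trace}
h(t)=u(x_0,t),\qquad t\in(0,T).
\end{equation}
If $x_0=\ell$ and $\sigma=-1$ the value of $u$ is prescribed, and $h$ then means the outflow $-a(u)u_x(\ell,t)$.

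We prove that, for every $T>0$, either of these functions determines $a$ on all of $[0,1]$. For \eqref{flux} the coefficient need only be measurable, bounded above and below by positive constants, and Lipschitz at the single point $0$. The data then also determine $\ell$ and $\sigma$ (Theorem~\ref{th:flux}). For \eqref{trace} we ask in addition that $a$ be smooth near $0$ (Theorem~\ref{th:trace}). There is no smallness or analyticity assumption, no restriction on how often two candidate coefficients cross, and no value of $a$ is assumed known. Jumps of $a$ are allowed.

These are classical experiments. With $\sigma=1$, the integral of $q$ is the sorption curve of a plane sheet, or the one-step outflow curve of a soil sample when gravity is neglected. With $\sigma=-1$, the outflow is the permeation curve of a membrane. Approximate methods for extracting $a$ from such curves have long been in use \cite{Crank,DV,Passioura}, but we know of no theorem saying that one curve determines a general $a$.

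Uniqueness in one space dimension has been studied mainly when the temperature and the flux are both known at a boundary whose temperature sweeps through the interval of interest. Cannon and DuChateau \cite{CD} and DuChateau \cite{D81} treated this case by monotonicity arguments, and Muzylev \cite{Muzylev} and DuChateau \cite{D97} considered two unknown laws. In several dimensions, Egger, Pietschmann and Schlottbom identify $a$ to a prescribed accuracy from one slow experiment \cite{EPS15}, and exactly from a family of experiments \cite{EPS17}. Choy and Kian \cite{CK} recover heat capacity and conductivity from the Dirichlet-to-Neumann map.

Our starting point is the paper of Kaltenbacher and Rundell \cite{KR}. They prove local contractivity of a fixed point scheme for late final time data, and they propose and test schemes for time trace data. In both cases they impose the \emph{range condition} that the observed values of $u$ cover all values taken by the solution, and they point out how this limits applications. In the present setting that condition fails badly. The sensor in \eqref{flux} sees only the value $u=1$, and for small $T$ the one in \eqref{trace} sees only exponentially small values. We make up for this by using the signal reflected from the far face.

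Section~\ref{sec:setup} sets up the problem and describes the method. Section~\ref{sec:forward} contains the short time analysis of the forward problem, and Section~\ref{sec:spectral} solves the inverse spectral problem to which it leads. The two uniqueness theorems are proved in Sections~\ref{sec:flux} and~\ref{sec:trace}.

\section{The problem set up}\label{sec:setup}

Let $\cA$ be the set of Borel functions $a$ on $[0,1]$ such that
\[
0<\underline a\le a(s)\le\overline a,\qquad |a(s)-a(0)|\le Cs ,
\]
with constants depending on $a$. Let $\cA^\infty$ consist of those $a\in\cA$ that are $C^\infty$ on some interval $[0,s_0]$. Coefficients that agree almost everywhere are identified. The letters $C,c$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Put $A(s)=\int_0^sa$ and $w=A(u)$. A solution is a function $0\le u\le1$ such that $w_t,w_{xx}$ are square integrable on $(0,\ell)\times(t_1,t_2)$ for all $0<t_1<t_2$, the equation $u_t=w_{xx}$ and the boundary conditions hold, and $u(\cdot,t)\to0$ in $L^1$ as $t\to0$. Existence follows by smoothing and energy estimates. Uniqueness and the comparison principle follow from the $L^1$ contraction property; see \cite{Vazquez}.

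We also use the gradient estimate in one space variable \cite{Kruzhkov}. Suppose $f_t,f_{xx}\in L^2$ and $f_t=\mathfrak af_{xx}+\mathfrak bf_x$ in $(x-r,x+r)\times(t-r^2,t]$, with measurable $\mathfrak a\in[\underline a,\overline a]$ and $|\mathfrak b|\le1/r$. Then $f_x$ is continuous and
\begin{equation}\label{grad}
|f_x(x,t)|\le Cr^{-1}\sup|f| .
\end{equation}
This is the De Giorgi--Nash--Moser estimate for the divergence form equation satisfied by $f_x$. It extends to the boundary by odd or even reflection. Since $w_t=a(u)w_{xx}$, the flux $-w_x$ is continuous for $t>0$, and $|w_x|\le Ct^{-1/2}$ for small $t$.

Measuring length in units of $\ell$ and time in units of $\ell^2/a(0)$, we assume unless stated otherwise that
\begin{equation}\label{norm}
\ell=1,\qquad a(0)=1 .
\end{equation}

On the half line, \eqref{pde} has Boltzmann's similarity solution $U(\eta)$, $\eta=x/\sqrt t$, where
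\[
A(U)''+\tfrac\eta2U'=0,\qquad U(0)=1,\qquad U(\infty)=0 .
\]
One integration gives, with a constant $Q_0>0$,
\begin{equation}\label{profile}
-\alpha U'=Q_0e^{-\Phi},\qquad \alpha(\eta)=a(U(\eta)),\qquad \Phi(\eta)=\int_0^\eta\frac{s\,ds}{2\alpha(s)} .
\end{equation}
Existence is classical for smooth $a$ \cite{Shampine}. It follows for $a\in\cA$ by approximation, because \eqref{profile} gives Gaussian bounds on $U'$ that depend only on $\underline a,\overline a$. As $|\alpha-1|\le CU$, the difference $\Phi-\eta^2/4$ has a finite limit. Hence
\begin{equation}\label{decay}
|\alpha(\eta)-1|\le CE(\eta)\le\frac{Ce^{-\eta^2/4}}{1+\eta},\qquad\text{where }E(\eta)=\operatorname{erfc}(\eta/2).
\end{equation}
By \eqref{profile} and the boundary values, $\alpha$ determines $Q_0$ and $U$, and therefore $a$.

\subsection{Flux data}

For small $t$ the solution is close to $U(x/\sqrt t)$ and $q$ is close to $Q_0/\sqrt t$, which yields only one number. However, the tail of $U$ is reflected at $x=1$. It returns to $x=0$ with size about $e^{-1/t}$, having crossed a layer in which $u$ takes every value. This echo is so weak that it obeys a linear equation up to an exponentially small relative error. In the variables $(\eta,\log t)$ that equation is autonomous, with generator
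\[
L=\alpha(\eta)\frac{d^2}{d\eta^2}-\frac\eta2\frac d{d\eta} .
\]
Let $y(\eta,z)$ be the solution of
\begin{equation}\label{ode}
Ly=zy,\qquad y(0)=0,\qquad y'(0)=1 .
\end{equation}
We shall relate $y$, for large positive $z$, to the truncated Mellin transform of the data,
\begin{equation}\label{M}
M(z)=\int_0^{4/z}t^{-z-1/2}\Bigl(1-\frac{\sqrt t\,q(t)}{Q_0}\Bigr)dt .
\end{equation}
It will follow that $q$ determines the Dirichlet spectrum of $L$ on $(0,\infty)$.

\subsection{Time trace data}

After a second reflection, now at $x=0$, the echo reaches $x_0$ with size about $e^{-(2+x_0)^2/4t}$. Given two coefficients $a_1,a_2$, we attach the same index to all associated objects. Their second echoes are compared by the weighted Wronskian $W=e^{-\Phi_1}(y_1y_2'-y_1'y_2)$, for which \eqref{ode} gives
\begin{equation}\label{W}
W(\eta,z)=\int_0^\eta e^{-\Phi_1}\,\frac{\alpha_1-\alpha_2}{\alpha_1}\,y_1\,y_2''\,ds .
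\end{equation}
The added difficulty is that the second echo is hidden under much larger nonlinear corrections to the earlier arrivals. Smoothness of $a$ near $0$ will be used to remove them.

\section{Short time behaviour of the forward problem}\label{sec:forward}

When $U$ and $E$ appear as functions of $(x,t)$, they are evaluated at $x/\sqrt t$. Put
\[
\cH=\partial_t-\partial_x^2,\qquad \tilde E=E\Bigl(\frac{2-x}{\sqrt t}\Bigr),\qquad V=\sigma\tilde E,\qquad g_n(x)=\sqrt{(n-1)x^2+(2-x)^2}.
\]
For a continuous $g\ge0$ we write $f\preceq g$ on an interval if, on each compact subinterval and for each $\eps>0$,
\[
|f(x,t)|\le e^{-(g(x)^2-\eps)/4t}\qquad\text{for all small }t .
\]
For instance, $E^{n-1}V\preceq g_n$.

We first change the dependent variable so that $U$ becomes $E$. Define $S$ by $U=S(E)$, and let $\Lambda=A\circ S$. By \eqref{profile}, $\Lambda'(E(\eta))=\sqrt\pi\,Q_0e^{\eta^2/4-\Phi}$. So $S$ is bi-Lipschitz and
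\begin{equation}\label{Lambda}
\Lambda'=a(S)S',\qquad \Lambda''=-b\,(a(S)-1)S',\qquad b(E(\eta)):=\tfrac{\sqrt\pi}2\eta e^{\eta^2/4}.
\end{equation}
The function $b$ does not depend on $a$. With $\theta=E(\eta)$ it satisfies
\begin{equation}\label{b}
0\le\theta b(\theta)\le C,\qquad |b'(\theta)|\le C\theta^{-2},\qquad \theta b(\theta)=1-2\eta^{-2}+O(\eta^{-4})\quad(\eta\to\infty).
\end{equation}
Thus $\Lambda''$ is bounded, and $S'(\theta)=\kappa+O(\theta)$ with $\kappa=\Lambda'(0)>0$.

Extend $a$ by $1$ outside $[0,1]$, extend $\Lambda$ affinely as a $C^1$ function, and let $S=A^{-1}\circ\Lambda$. For any smooth $\Theta(x,t)$ we have, almost everywhere,
\begin{equation}\label{Theta}
S(\Theta)_t-\Lambda(\Theta)_{xx}=S'(\Theta)\bigl\{\cH\Theta-(a(S(\Theta))-1)N(\Theta)\bigr\},\qquad N(\Theta)=\Theta_{xx}-b(\Theta)\Theta_x^2 .
\end{equation}
The last term is absent where $\Theta\notin(0,1)$. Note that $N(E)=0$.

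Since $|g_2'|\le1$ and $g_2\ge\sqrt2$ on $[0,1]$, for each small $\eps>0$ there is a smooth $g$, constant near both endpoints, with $|g'|<1$ and $1<g_2-\eps<g<g_2$. For small $t$, the function $B=e^{-g^2/4t}$ satisfies $\cH B\ge ct^{-2}B$. Let $\Theta=E+P$ with $P=V\pm B$. Then $\Theta\le3E$ and $|P_x|\le2|E_x|$, and where $0<\Theta<1$,
\[
N(\Theta)=P_{xx}-(b(\Theta)-b(E))E_x^2-b(\Theta)(2E_x+P_x)P_x .
\]
By \eqref{b}, $\Theta|b(\Theta)-b(E)|\le C|P|/E$. Since $|a(S(\Theta))-1|\le C\Theta$, we obtain
\[
|(a(S(\Theta))-1)N(\Theta)|\le Ce^{-x^2/4t}\bigl(|P_{xx}|+t^{-1/2}|P_x|+t^{-3/2}|P|\bigr)=o(t^{-2}B)
\]
uniformly on $[0,1]$. For the contribution of $V$ we used $g<g_2$, and for that of $B_{xx}$ we used that $g'=0$ near $0$.

By \eqref{Theta}, $S(E+V+B)$ is a supersolution and $S(E+V-B)$ is a subsolution for small $t$. Both tend to zero in $L^1$ as $t\to0$. They satisfy the required boundary inequalities, because $B\ge|V|$ at $x=0$, $E+V$ satisfies \eqref{bc}, and $B_x=0$ at $x=1$. The comparison principle now gives the following.

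\begin{proposition}\label{pr:echo}
Let $a\in\cA$ and write the solution as $u=S(\Theta)$. Then $\Theta-E-V\preceq g_2$ on $[0,1]$.
\end{proposition}

A measurable $a$ cannot be linearised at a fixed point $x$ with a quadratic error, so we follow the level curves of $u$ instead. For $x\le\frac12$ and small $t$, define the displacement $\delta$ by
\[
u=U(\xi/\sqrt t),\qquad \xi=x-\delta(x,t).
\]
Equivalently, $\Theta=E(\xi/\sqrt t)$. Since $(\log E)'\le-c$, Proposition~\ref{pr:echo} gives $|\delta|\le e^{-(1-x-\eps)/t}$ for every $\eps>0$ and small $t$. On each compact subset of $(0,\frac12]$ it gives more precisely
\begin{equation}\label{delta0}
\delta=\delta_0\,(1+O(e^{-c/t})),\qquad \delta_0:=V/|E_x|,\qquad \sigma\delta_0\asymp te^{-(1-x)/t}.
\end{equation}
The function $\delta_0$ does not depend on $a$.

By \eqref{profile},
\begin{equation}\label{wx}
-w_x=Q_0t^{-1/2}e^{-\Phi(\xi/\sqrt t)}(1-\delta_x),
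\end{equation}
so that $|\xi_x|\le Ce^{x^2/4t}$. The equation $w_t=a(u)w_{xx}$ becomes
\[
\delta_t=a(u)\delta_{xx}-\frac\xi{2t}(1+\xi_x)\,\delta_x,\qquad \delta(0,t)=0 .
\]
Apply \eqref{grad} with $r=cte^{-x^2/4t}$. For every $\eps>0$ and small $t$ this yields
\begin{equation}\label{deltax}
|\delta|+|\delta_x|\le e^{-(1-2x-\eps)/t},\qquad 0\le x\le\tfrac14 .
\end{equation}

In particular $u$ is strictly decreasing in $x$ there. For $\eta\sqrt t\le\frac15$ let $X(\eta,t)\in[0,\frac14]$ be the point at which $u=U(\eta)$, and set
\[
d(\eta,t)=X-\eta\sqrt t=\delta(X,t),\qquad \gamma(\eta,t)=\sqrt t\,\delta_x(X,t).
\]
Differentiating $\xi(X,t)=\eta\sqrt t$ gives
\begin{equation}\label{sys1}
d_\eta=\gamma+O\bigl(\delta_x(X,t)^2\bigr).
\end{equation}
The mass above the level $U(\eta)$ is
\[
\int_0^{1/4}(u-U(\eta))_+\,dx=\int_0^\eta X(s,t)|U'(s)|\,ds ,
\]
and its time derivative is $w_x(X,t)-w_x(0,t)$. We subtract the same identity for the similarity solution and use \eqref{wx}, obtaining
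\begin{equation}\label{sys2}
t\,\partial_t\int_0^\eta d(s,t)\frac{e^{-\Phi(s)}}{\alpha(s)}\,ds=e^{-\Phi(\eta)}\gamma(\eta,t)-\gamma(0,t).
\end{equation}

Fix a small $\nu>0$. For large real $z$ and $0\le\eta\le\nu\sqrt z$, write $\hat f=\int_0^{4/z}t^{-z-1}f\,dt$. On the range of integration $\eta\sqrt t\le2\nu$, so $|d|+|\delta_x(X,t)|\le e^{-(1-5\nu)/t}$. Transforming \eqref{sys1} and \eqref{sys2}, and differentiating the second in $\eta$, we find
\[
\hat d'=\hat\gamma+r_1,\qquad \alpha\hat\gamma'-\tfrac\eta2\hat\gamma=z\hat d+r_2,\qquad \hat d(0)=0,\qquad\hat\gamma(0)=M(z).
\]
Here $r_1$ is the quadratic error and $r_2$ is the boundary term at $t=4/z$:
\[
|r_1|\le C(2-10\nu)^{-z}\Gamma(z),\qquad |r_2|\le(z/4)^ze^{-(1-5\nu)z/4}.
\]
For small $\nu$ both are $O(e^{-z/2}\Gamma(z))$, by Stirling's formula. Gronwall's inequality in the norm $\sqrt z\,|\hat d|+|\hat\gamma|$ loses a factor $e^{C(\eta\sqrt z+\eta^2)}\le e^{C\nu z}$, with $C$ independent of $\nu$. Hence, for small $\nu$,
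\[
\hat d=M(z)\,y(\eta,z)+O(e^{-z/3}\Gamma(z)).
\]
The part $t<1/(4z)$ of the integral $\hat d$ is $O(e^{-z}\Gamma(z))$. On the remaining part, if $\eta\ge\nu\sqrt z-1$, we have $\eta\sqrt t\in[\nu/4,2\nu]$ and \eqref{delta0} applies. There $|\delta_0|$ lies between $e^{-(1-\nu/5)/t}$ and $e^{-(1-2\nu)/t}$. This proves the following.

\begin{proposition}\label{pr:mellin}
Let $a\in\cA$. For every sufficiently small $\nu>0$ there is $c>0$ such that, as $z\to+\infty$ and uniformly for $\eta\in I_z:=[\nu\sqrt z-1,\nu\sqrt z]$,
\begin{align}
M(z)y(\eta,z)&=\int_{1/(4z)}^{4/z}t^{-z-1}d(\eta,t)\,dt+O(e^{-z/3}\Gamma(z))\label{mel1}\\
&=(1+O(e^{-cz}))\int_{1/(4z)}^{4/z}t^{-z-1}\delta_0(\eta\sqrt t,t)\,dt .\label{mel2}
\end{align}
The modulus of the last integral lies between $\Gamma(z)$ and $e^{z/10}\Gamma(z)$.
\end{proposition}

\section{An inverse spectral problem}\label{sec:spectral}

For $\alpha\equiv1$ the operator $-L$ is, up to a shift, unitarily equivalent to the harmonic oscillator on the half line. A general perturbation of that operator is not determined by its Dirichlet spectrum; one also needs the norming constants \cite{ChK}. We show that the decay \eqref{decay} makes them unnecessary. The strategy, that a Wronskian with too many zeros must vanish, is that of Hochstadt and Lieberman \cite{HL}; see also \cite{GS}. Here, however, the coefficient is not known on any interval, and the Wronskian has exactly the borderline growth for its density of zeros.

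\subsection{Estimates for the solutions}

Write $\langle z\rangle=2+|z|$. By Gronwall's inequality, for any solution of $Ly=zy$ the quantity $\langle z\rangle^{1/2}|y|+|y'|$ changes over $[0,\eta]$, in either direction, by a factor of at most
\begin{equation}\label{gron}
\exp\bigl(C\eta^2+C\eta\langle z\rangle^{1/2}\bigr).
\end{equation}
For large $\eta$ we use the Liouville--Green method \cite[Chapter 6]{Olver}. With $y=e^{\eta^2/8}f$ and $k=(z-\frac14+\frac{\eta^2}{16})^{1/2}$, the equation reads
\[
f''-k^2f=(\alpha^{-1}-1)\bigl(\tfrac\eta2f'+(z+\tfrac{\eta^2}8)f\bigr).
\]
We consider $\eta\ge\eta_1$ in two regimes:
\begin{itemize}
\item[(i)] $z$ is arbitrary and $\eta_1=R\langle z\rangle^{1/2}$, with $R$ a large constant;
\item[(ii)] $|\arg z|\le\frac56\pi$, $|z|$ is large, and $\eta_1=|z|^{1/6}$.
\end{itemize}
In both, $\re k>0$ and $|k|^2\asymp\langle z\rangle+\eta^2$. The functions $k^{-1/2}e^{\pm\int k}$ solve $f''=(k^2+O(|k|^{-2}))f$. Variation of constants, from $\eta_1$ for the upper sign and from infinity for the lower one, gives Volterra equations for the amplitudes. Their kernels are bounded by $C(|k|^{-3}+|k||\alpha-1|)$, which has a small integral over $(\eta_1,\infty)$. We obtain solutions $y_\pm=e^{\eta^2/8}f_\pm$ with
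\begin{equation}\label{LG}
f_\pm=k^{-1/2}e^{\pm\int_{\eta_1}^\eta k}(1+\eps_\pm),\qquad f_\pm'=\pm k^{1/2}e^{\pm\int_{\eta_1}^\eta k}(1+\tilde\eps_\pm).
\end{equation}
For each sign, $\eps_\pm$ and $\tilde\eps_\pm$ are bounded by $\frac1{10}$ and have a common limit as $\eta\to\infty$.

Regime (i) and \eqref{gron} show that the solution of \eqref{ode} satisfies, for all $z$ and $\eta$,
\begin{equation}\label{crude}
|y^{(j)}(\eta,z)|\le e^{C\langle z\rangle\log\langle z\rangle}(1+\eta)^{2\re z-1+j}e^{\eta^2/4},\qquad j=0,1,2 .
\end{equation}
They also show that the limit
\begin{equation}\label{J}
J(z)=\lim_{\eta\to\infty}\eta^{1-2z}e^{-\eta^2/4}y=\lim_{\eta\to\infty}2\eta^{-2z}e^{-\eta^2/4}y'
\end{equation}
exists. The convergence is locally uniform by Vitali's theorem, so $J$ is entire of order at most one.

We use the index $0$ for the case $\alpha\equiv1$. Then $y_0=\eta\,{}_1F_1(z+\frac12;\frac32;\frac{\eta^2}4)$, whence
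\[
J_0(z)=\frac{2\sqrt\pi\,4^{-z}}{\Gamma(z+\frac12)} .
\]
We put $\Delta=J/J_0$.

With the Dirichlet condition at $0$, $L$ is self-adjoint in $L^2(d\mu)$, where $d\mu=\alpha^{-1}e^{-\Phi}d\eta$. Its spectrum is discrete, since the norm and the form $\int e^{-\Phi}|y'|^2$ are equivalent to those for $\alpha\equiv1$. The eigenvalues $z_n$ are the zeros of $J$. The positive function $y=\eta$ is an eigenfunction with eigenvalue $-\frac12$, so all $z_n\le-\frac12$. By \eqref{LG},
\begin{equation}\label{Kn}
y(\eta,z_n)\sim K_n\eta^{-2z_n},\qquad y'(\eta,z_n)=o(\eta^{1-2z_n}),\qquad K_n\ne0 .
\end{equation}
Let a dot denote $\partial_z$. We integrate the identity $(e^{-\Phi}(y\dot y'-y'\dot y))'=\alpha^{-1}e^{-\Phi}y^2$, and use \eqref{Kn} and the $z$-derivative of \eqref{J}. This gives
\begin{equation}\label{norming}
N_n:=\int_0^\infty y(\cdot,z_n)^2d\mu=c_\Phi K_n\dot J(z_n),\qquad c_\Phi=\tfrac12\lim_{\eta\to\infty}e^{\eta^2/4-\Phi}.
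\end{equation}
In particular the zeros of $J$ are simple.

For $z$ outside the spectrum let $\psi=y_-/y_-(0)$ and $m(z)=-\psi'(0)=z\int\psi\,d\mu$. Green's formula gives $\int\psi\,y(\cdot,z_n)\,d\mu=1/(z-z_n)$, and $\psi\equiv1$ for $z=0$. By Parseval's identity,
\begin{equation}\label{m}
m(z)=\sum_n\frac{z}{|z_n|(z-z_n)N_n},\qquad \sum_n\frac1{z_n^2N_n}<\infty .
\end{equation}

Now work in regime (ii), where \eqref{m} gives $m(z)=O(|z|)$. Write $y=c_+y_++c_-y_-$. By \eqref{gron}, $|c_\pm|\le e^{C|z|^{2/3}}$. Since $e^{-\Phi}(y_-y'-y_-'y)$ is constant in $\eta$,
\[
|c_+|\asymp|y_-(0)|\ge c|z|^{-1}\bigl(|y_-(0)|+|y_-'(0)|\bigr)\ge e^{-C|z|^{2/3}} .
\]
Neither $k$ nor $\eta_1$ depends on $\alpha$. Therefore, for large $|z|$ with $|\arg z|\le\frac56\pi$,
\begin{equation}\label{Delta}
e^{-C|z|^{2/3}}\le|\Delta(z)|\le e^{C|z|^{2/3}},
\end{equation}
and for all $\eta\ge0$ and $j=0,1,2$,
\begin{equation}\label{sharp}
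|y^{(j)}(\eta,z)|\le e^{C|z|^{2/3}}|k|^{j-1/2}\exp\Bigl(\frac{\eta^2}8+\re\int_0^\eta k\Bigr).
\end{equation}

Finally let $z$ be real and large, and $\eta\ge\nu\sqrt z-1$. Then $c_+y_+$ dominates $c_-y_-$, so \eqref{sharp} with $j=0$ can be reversed if $C$ is replaced by $-C$. Apply \eqref{W} to the pair $(1,\alpha)$. Since $2k(s)\ge s/2$,
\[
|(y/y_0)'|\le e^{Cz^{2/3}}k^2\int_0^\eta\exp\Bigl(-\frac{s^2}4-2\int_s^\eta k\Bigr)ds\le e^{Cz^{2/3}}k^2\eta\,e^{-\eta^2/4}.
\]
Integrating to infinity and using \eqref{Delta}, we get
\begin{equation}\label{ratio}
y(\eta,z)/y_0(\eta,z)=\Delta(z)(1+O(e^{-cz})),\qquad\eta\in I_z .
\end{equation}

\subsection{One spectrum determines the coefficient}

Let $a_1,a_2\in\cA$ satisfy \eqref{norm}. By \eqref{decay} and \eqref{crude}, the integrand in \eqref{W} is $O(s^{4\re z-1})$ at infinity. So
\[
G(z)=\lim_{\eta\to\infty}W(\eta,z)
\]
is analytic for $\re z<0$, and $|G(z)|\le e^{C\langle z\rangle\log\langle z\rangle}$ for $\re z\le-\frac14$.

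By \eqref{J} and \eqref{Kn}, we have $G(z_n)=c_{\Phi_1}K_{1,n}J_2(z_n)$ at an eigenvalue of $L_1$, and $G(z_n)=-c_{\Phi_1}K_{2,n}J_1(z_n)$ at an eigenvalue of $L_2$. In the same way, at a common eigenvalue,
\begin{equation}\label{Gdot}
G(z_n)=0,\qquad \dot G(z_n)=c_{\Phi_1}\bigl(K_{1,n}\dot J_2(z_n)-K_{2,n}\dot J_1(z_n)\bigr).
\end{equation}

\emph{Suppose first that $G\equiv0$.} Then the spectra coincide. By Hadamard's theorem $J_1/J_2$ is the exponential of an affine function, and by \eqref{Delta} it is constant. Now \eqref{Gdot} and \eqref{norming} show that $N_{1,n}/N_{2,n}$ is a constant $\chi>0$. By \eqref{m}, $m_2=\chi m_1$.

In the coordinate $s=\int_0^\eta e^\Phi$ we have $L=\frac d{d\mu}\frac d{ds}$, the operator of a string on $[0,\infty)$ with mass function $\mu(s)$. Krein's uniqueness theorem \cite{KK,KW} states that $\mu(s)$ is determined by the function $-\psi(0)/\psi_s(0)$ of $z>0$, where $\psi$ is the positive nonincreasing solution of $L\psi=z\psi$. Here this function is $1/m$. The string $\chi\mu_1(\chi s)$ has $\chi m_1$ in place of $m_1$, so $\mu_2(s)=\chi\mu_1(\chi s)$.

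The function $\eta_i(s)$ solves the string equation with $z=-\frac12$ and initial data $0,1$. Hence $\eta_2(s)=\eta_1(\chi s)/\chi$. Since $\alpha=\frac{d\eta}{ds}\frac{d\eta}{d\mu}$, we get $\alpha_2(\eta)=\chi^{-2}\alpha_1(\chi\eta)$. Letting $\eta\to\infty$ gives $\chi=1$. Thus $\alpha_1=\alpha_2$ and $a_1=a_2$.

\emph{Suppose next only that the spectra coincide.} We show that $G\equiv0$. The function
\[
\Delta_1(z)\cos\pi z=\frac{\sqrt\pi\,4^zJ_1(z)}{2\,\Gamma(\frac12-z)}
\]
is entire of order at most one, and its zeros in $\re z<0$ are the simple zeros $z_n$. So $H=G/(\Delta_1\cos\pi z)$ is analytic in that half plane.

Put $\zeta=z+\frac14=-re^{-i\phi}$, with $r$ large and $\frac\pi4\le\phi<\frac\pi2$, and let
\[
\omega(\eta)=\sqrt{\zeta+\eta^2/16}-\eta/4,\qquad I(\eta,\zeta)=2\int_0^\eta\omega(s)\,ds .
\]
We have
\[
\re\partial_\zeta I=4\log\Bigl|\frac{\eta/4+\sqrt{\zeta+\eta^2/16}}{\sqrt\zeta}\Bigr|\ge4\log(1+\eta)-C\log r ,
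\]
and the same bound holds on the segment from $\zeta-\frac12$ to $\zeta$. Thus \eqref{W}, \eqref{decay} and \eqref{sharp} give
\[
|G(z)|\le e^{Cr^{2/3}}\int_0^\infty e^{\re I(\eta,\zeta-1/2)}d\eta\le e^{Cr^{2/3}}\exp\Bigl(\sup_\eta\re I(\eta,\zeta)\Bigr).
\]
From $\omega^2+\eta\omega/2=\zeta$ we compute
\[
I=2(\zeta-\omega^2)-4\zeta\log(\omega/\sqrt\zeta).
\]
The point $\omega$ stays in the upper half plane. Its real part is positive at $\eta=0$, negative for large $\eta$, and vanishes only when $\omega=i\sqrt{r\cos\phi}$. Inserting this value gives
\[
\sup_\eta\re I=2r(\cos\phi\,\log\cos\phi+\phi\sin\phi).
\]
Now $|\cos\pi z|\asymp e^{\pi r\sin\phi}$ and $2\phi\le\pi$. By \eqref{Delta}, for a large constant $C_1$ the function $H_*=He^{-C_1(-\zeta)^{2/3}}$ satisfies
\begin{equation}\label{rays}
|H_*|\le C\exp(2r\cos\phi\,\log\cos\phi),\qquad r\ge0,\quad\tfrac\pi4\le|\phi|<\tfrac\pi2 ,
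\end{equation}
with $C$ independent of $\phi$. Negative $\phi$ is covered by conjugation, and bounded $r$ by enlarging $C$.

A nonzero entire function of order at most one is at least $e^{-r^{3/2}}$ in modulus on a sequence of circles with $r\to\infty$ \cite[\S8.711]{Titchmarsh}. On these circles $|H_*|\le e^{Cr^{3/2}}$. The Phragm\'en--Lindel\"of principle shows that $H_*$ is bounded also for $|\phi|\le\frac\pi4$.

Take $\phi\in[\frac\pi4,\frac\pi2)$ and $N=-2\log\cos\phi$. By \eqref{rays}, $|H_*e^{-N\zeta}|\le C$ on the two rays $\pm\phi$. They bound a sector of opening less than $\pi$, so the same bound holds between them. Letting $\phi\to\frac\pi2$, so that $N\to\infty$, we find $H_*=0$ for $\zeta<0$. Hence $G\equiv0$, and we have proved the following.

\begin{theorem}\label{th:spec}
For $a_1,a_2\in\cA$ with $a_1(0)=a_2(0)=1$, the following are equivalent:
\begin{itemize}
\item[(a)] $L_1$ and $L_2$ have the same Dirichlet spectrum;
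\item[(b)] $G\equiv0$ in $\re z<0$;
\item[(c)] $a_1=a_2$.
\end{itemize}
\end{theorem}

\section{Uniqueness with flux data}\label{sec:flux}

The integral in \eqref{mel2} is the same for $a$ and for the coefficient $1$. So \eqref{ratio} gives $M\Delta=M_0(1+O(e^{-cz}))$. For the coefficient $1$, the method of images gives $1-\sqrt{\pi t}\,q=2\sigma e^{-1/t}+O(e^{-4/t})$. We arrive at the formula
\begin{equation}\label{key}
M(z)=\frac{2\sigma\,\Gamma(z-\frac12)}{\Delta(z)}\,\bigl(1+O(e^{-cz})\bigr),\qquad z\to+\infty .
\end{equation}

We now drop the normalisation \eqref{norm} and put $\tau=\ell^2/a(0)$. The symbols $Q_0$, $\delta$, $M$, $\Delta$ still refer to the normalised problem. By \eqref{wx} and \eqref{deltax}, the data determine
\[
q_0=\lim_{t\to0}\sqrt t\,q(t)=\sqrt{a(0)}\,Q_0\qquad\text{and}\qquad \mathcal R(t)=1-\frac{\sqrt t\,q(t)}{q_0}=\delta_x(0,t/\tau).
\]
We claim that
\[
\limsup_{t\to0}\;t\log|\mathcal R(t)|=-\tau .
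\]
The upper bound is \eqref{deltax}. Strict inequality would give $M(z)=O(e^{-cz}\Gamma(z))$, contrary to \eqref{key} and \eqref{Delta}. Thus $\mathcal R$ determines $\tau$, and then $M(z)$ for all large $z$. Since $\Delta(z)>0$ for $z>0$, the sign of $M$ is $\sigma$.

If two problems have the same $\mathcal R$, it follows from \eqref{key} and \eqref{Delta} that $\Delta_1-\Delta_2=O(e^{-cz})$ on the positive axis. By \eqref{Delta}, for large $C_1$ the function $(\Delta_1-\Delta_2)e^{-C_1z^{2/3}}$ is bounded and analytic in $|\arg z|<\frac23\pi$. As a function of $z^{3/4}$ it is bounded in a half plane and decays faster than every exponential along the axis, so it vanishes identically \cite[\S5.8]{Titchmarsh}. This use of exponentially accurate asymptotics is in the spirit of Simon's local Borg--Marchenko theorem \cite{Simon}.

Hence $J_1=J_2$, and by Theorem~\ref{th:spec} the function $\mathcal R$ determines $a/a(0)$. This gives $Q_0$. Then $q_0$ gives $a(0)$, and $\tau$ gives $\ell$. We have proved our first main result.

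\begin{theorem}\label{th:flux}
For $i=1,2$ let $a_i\in\cA$, $\ell_i>0$ and $\sigma_i\in\{1,-1\}$, and let $q_i$ be the flux \eqref{flux} of the corresponding solution of \eqref{pde}, \eqref{bc}. If $q_1=q_2$ on $(0,T)$ for some $T>0$, then
\[
a_1=a_2\ \text{ a.e.\ on }[0,1],\qquad \ell_1=\ell_2,\qquad\sigma_1=\sigma_2 .
\]
If $q_1$ is only a constant multiple of $q_2$ on $(0,T)$, then $a_1/\ell_1^2=a_2/\ell_2^2$ a.e.\ and $\sigma_1=\sigma_2$.
\end{theorem}

\begin{corollary}
Let $\mathsf c,\mathsf k\in\cA$, and let $\vartheta$ solve $\mathsf c(\vartheta)\vartheta_t=(\mathsf k(\vartheta)\vartheta_x)_x$ in a slab of known thickness, with $\vartheta(x,0)=0$, $\vartheta(0,t)=1$ and an insulated face at $x=\ell$. Then the heat flux at $x=0$ for $0<t<T$ and the temperature $\vartheta(\ell,t)$ for $t>0$ determine both $\mathsf c$ and $\mathsf k$ on $[0,1]$.
\end{corollary}

\begin{proof}
Let $\mathsf C(s)=\int_0^s\mathsf c$. Then $u=\mathsf C(\vartheta)/\mathsf C(1)$ solves \eqref{pde} with $a(u)=\mathsf k(\vartheta)/\mathsf c(\vartheta)$, and the heat flux is $\mathsf C(1)q$. By the last part of Theorem~\ref{th:flux} it determines $a$, hence $u$, $q$ and $\mathsf C(1)$.

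The energy estimate $\int_1^\infty\|u_x\|_{L^2}^2dt<\infty$ shows that $u(\ell,t)\to1$ along a sequence of times. So $\vartheta(\ell,\cdot)$ takes every value in $(0,1)$, and the relation $\mathsf C(\vartheta(\ell,t))=\mathsf C(1)u(\ell,t)$ determines $\mathsf C$. This gives $\mathsf c$, and then $\mathsf k$.
\end{proof}

\begin{remark}
Both the finite thickness and the condition $a(0)>0$ are needed. For $\ell=\infty$ the flux is exactly $q_0/\sqrt t$. The same is true for $a(s)=Ks^m$, $m>0$, until the front reaches $x=\ell$, and for each $m$ one can choose $K$ to produce any given $q_0$.
\end{remark}

\section{Uniqueness with time trace data}\label{sec:trace}

Let $\ell$, $\sigma$ and $x_0$ be given, and suppose that $a_1,a_2\in\cA^\infty$ produce the same data \eqref{trace}. Square brackets denote differences, for example $[U]=U_1-U_2$.

For each $\eps>0$ and small $t$, Proposition~\ref{pr:echo} shows that on $x\ge\eps/2$ the values of $u_i$ lie where $a_i$ is smooth. By local parabolic regularity \cite{LSU}, $u_i$ and $U_i$ are $C^\infty$ up to $t=0$ on $x\ge\eps$. For such functions, a relation $f\preceq g$ passes to all derivatives of $f$. To see this, apply the interpolation inequality $|\partial^jf|\le C_N(r^{-j}\sup|f|+r^{N-j})$ on squares of side $r=e^{-\eps'/t}$, with $\eps'$ small and $N$ large. We use this fact without further comment.

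In normalised variables, Proposition~\ref{pr:echo} gives $u-\kappa(E+V)\preceq\sqrt2\,x$. Hence in the original variables $t\log h(t)\to-x_0^2/(4a(0))$, which determines $a(0)$. The leading coefficient of $h$ then determines $\kappa$. We may therefore assume \eqref{norm} for both problems, and $\kappa_1=\kappa_2=\kappa$.

\subsection{The Taylor series at zero}

Suppose that, for some integer $n\ge2$ and some real $D$,
\begin{equation}\label{order}
a_1(s)-a_2(s)=nD\kappa^{-n}s^{n-1}+O(s^n).
\end{equation}
This holds for $n=2$. We shall prove that $D=0$, so that by induction \eqref{order} holds with $D=0$ for every $n$.

We begin with the similarity solutions. Let $\Pi_i=(a_i(S_i)-1)S_i'$. By \eqref{Lambda},
\[
[\Lambda]''=-b[\Pi],\qquad [S]'=[\Lambda]'-[\Pi],\qquad [\Pi]=nD\theta^{n-1}+O\bigl(\theta^n+|[S]|+\theta|[S]'|\bigr),
\]
and $[S]$, $[\Lambda]$, $[\Lambda]'$ vanish at $\theta=0$. For $1\le j\le n-1$ these relations improve $[S]'=O(\theta^{j-1})$ to $[S]'=O(\theta^j)$. Hence $[\Pi]=nD\theta^{n-1}+O(\theta^n)$. Integrating with the help of \eqref{b}, we get, as $\eta\to\infty$,
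\begin{equation}\label{dU}
\begin{aligned}
[U]&=-\frac{n-2\eta^{-2}+O(\eta^{-4})}{n-1}\,DE^n+O(E^{n+1}),\\
[S]'(E)&=-\frac{n^2+O(\eta^{-2})}{n-1}\,DE^{n-1}+O(E^n),\\
[A(U)]&=[U]+DE^n+O(E^{n+1}).
\end{aligned}
\end{equation}

Next let $v_i=u_i-U_i$ and $f=v_1-v_2$. Continue $a_1$ smoothly to small negative arguments. Then $[A(u)]-[A(U)]=f+F$ and
\begin{equation}\label{feq}
\cH f=F_{xx},\qquad F=\beta f+\Sigma,
\end{equation}
where
\[
\beta=\int_0^1\bigl(a_1(U_1+v_2+sf)-1\bigr)ds,\qquad \Sigma=\int_0^{v_2}\bigl(a_1(U_1+s)-a_2(U_2+s)\bigr)ds .
\]
Proposition~\ref{pr:echo} gives $v_i-\kappa V\preceq g_2$, and $U_i=\kappa E+O(E^2)$. With \eqref{order} and \eqref{dU} it follows that, on $(0,1]$,
\[
f\preceq2-x,\qquad\beta\preceq x,\qquad \Sigma-D\bigl((E+V)^n-E^n\bigr)\preceq g_{n+1},\qquad\Sigma\preceq g_n .
\]
At $x=1$ we have $f_x=-[U]_x$ or $f=-[U]$, according to the boundary condition. These data are $\preceq\sqrt n=g_n(1)$.

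The function $g_n$ is convex, with $g_n'(0)=-1$, $g_n'(4/n)=1$ and $g_n(4/n)=2$. Hence
\[
\underline g_n(x):=\min_{0\le x'\le1}\bigl(g_n(x')+|x-x'|\bigr)=
\begin{cases}g_n(x),&x\le4/n,\\ 2+x-4/n,&x\ge4/n.\end{cases}
\]
For small $\eps$, choose a smooth $g$ on $[\eps,1]$ with $|g'|<1$, $g'(1)<0$ and $\underline g_n-4\eps<g<\underline g_n-2\eps$. For small $t$, the function $B=e^{-g^2/4t}$ satisfies
\[
B_t-((1+\beta)B)_{xx}\ge ct^{-2}B\ge|\Sigma_{xx}| .
\]
It also dominates the boundary data of $f$ at $x=\eps$ and at $x=1$. The maximum principle gives $|f|\le B$. As $\eps$ is arbitrary, on $(0,1]$ we have
\begin{equation}\label{fest}
f\preceq\underline g_n,\qquad F-D\bigl((E+V)^n-E^n\bigr)\preceq\bigl(x^2+\underline g_n^2\bigr)^{1/2}.
\end{equation}

For a small fixed $t_0$ write $\check f(x,\lambda)=\int_0^{t_0}e^{-\lambda^2t}f\,dt$. By Laplace's method, as $\lambda\to+\infty$,
\begin{equation}\label{lap}
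\int_0^{t_0}t^je^{-g^2/4t-\lambda^2t}dt\asymp\lambda^{-j-3/2}e^{-\lambda g},
\end{equation}
locally uniformly in $g>0$. The transform of $E^n$ at $x_0$ is therefore of size
\[
\mathcal E=\lambda^{-(n+3)/2}e^{-\lambda\sqrt n\,x_0}.
\]
Boundary terms at $t=t_0$ are $O(e^{-\lambda^2t_0})$ and will be omitted. Assume now that $D\ne0$. There are three cases.

\emph{Case 1: $\underline g_n(x_0)>\sqrt n\,x_0$.} Then $x_0<1$, and the data give $f=-[U]$ at $x_0$. This contradicts \eqref{dU} and \eqref{fest}.

\emph{Case 2: $\underline g_n(x_0)\le\sqrt n\,x_0$ and $x_0\ge4/n$.} The function $\tilde w=f+F$ satisfies $\lambda^2\check{\tilde w}-\check{\tilde w}_{xx}=\lambda^2\check F$. Multiply this equation by
\[
\varphi(x)=e^{-\lambda|x_0-x|}+\sigma e^{-\lambda(2-x_0-x)}\quad\text{if }x_0<1,\qquad \varphi(x)=e^{-\lambda(1-x)}\quad\text{if }x_0=1,
\]
and integrate by parts over $(1/n,1)$.

The terms produced at $x_0$ and at $1$ involve $\tilde w$ only where $u_1=u_2$, and $\tilde w_x$ only where the two fluxes agree. There $\tilde w=O(E^n)$ and $\tilde w_x=O(E^n/t)$, respectively. At $x=1/n$ we use $\tilde w,\tilde w_x\preceq2-x$. The result is
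\begin{equation}\label{green}
\lambda^2\Bigl|\int_{1/n}^1\varphi\check F\,dx\Bigr|\le C\lambda\mathcal E+Ce^{-\lambda(2+x_0-3/n)} .
\end{equation}

We have $0\le\varphi\le2e^{-\lambda|x_0-x|}$. So the remainder in \eqref{fest} contributes $O(e^{-\lambda(\underline g_n(x_0)+c)})$ to the left side. The last term of \eqref{green} is of this size too.

The function $(E+V)^n-E^n$ has one sign, and its modulus is comparable to $E^{n-1}\tilde E$. On the interval $4/n-\lambda^{-1/2}\le x\le4/n$ we have $\varphi\ge\frac12e^{-\lambda(x_0-x)}$ and $g_n(x)+x_0-x\le\underline g_n(x_0)+C/\lambda$. By \eqref{lap}, the left side of \eqref{green} is therefore at least
\[
c\lambda^{3/2}\lambda^{-(n+3)/2}e^{-\lambda\underline g_n(x_0)} .
\]
For large $\lambda$ this exceeds the right side, a contradiction.

\emph{Case 3: $\underline g_n(x_0)\le\sqrt n\,x_0$ and $x_0<4/n$.} Since $g_n(x)>\sqrt n\,x$ for $x<1$, we have $x_0=1$ and $n\in\{2,3\}$. Then $\underline g_n=g_n$, and $[u]=[u]_x=0$ at $x=1$. We construct an approximation to $[u]$ near $x=1$.

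For $0<j<n$ put
\[
E_j=E^{n-j}\tilde E^j,\qquad p=-\frac{E_x}E=\frac x{2t}+\frac1x+O(t),\qquad \tilde p=p(2-x,t),\qquad P=(n-j)p-j\tilde p .
\]
The equation $\cH(\rho E_j)=(E_j)_{xx}$ is equivalent to
\begin{equation}\label{transport}
\bigl((n-j)p^2+j\tilde p^2-P^2\bigr)\rho+2P\rho_x+\cH\rho=P^2-P_x,\qquad\text{where }P_x=\frac n{2t}+O(1).
\end{equation}
At $x=1$ the first factor has leading term $(n-(n-2j)^2)/4t^2\ne0$. So near $x=1$ there is a unique $\rho_j=\rho_j^0(x)+t\rho_j^1(x)$ that solves \eqref{transport} up to $O(1)$, and $\rho_{n-j}(x,t)=\rho_j(2-x,t)$.

For $n=2$ we find $\rho_1(1,t)=O(t)$. For $n=3$ we find $\rho_1^0=(3x-2)^2/(8x-6x^2)$, whose derivative at $1$ is $4$. At $x=1$, \eqref{transport} then reads $2p^2\rho_1+8p=p^2-\frac3{2t}+O(1)$, so $\rho_1(1,t)=\frac12-11t$.

Set
\[
e(x,t)=[U](x,t)+\sigma^n[U](2-x,t)+D\sum_{0<j<n}\binom nj\sigma^j\rho_jE_j .
\]
Then $e(2-x,t)=\sigma^ne(x,t)$. By \eqref{dU}, at $x=1$ and as $t\to0$,
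\[
\begin{array}{lll}
n=2:& e\sim-4DE^2,& e_x=0,\\[2pt]
n=3,\ \sigma=-1:& e=0,& e_x\sim2(\frac92+\frac32)pDE^3=12pDE^3,\\[2pt]
n=3,\ \sigma=1:& e\sim2\bigl(-\frac32+t+3(\frac12-11t)\bigr)DE^3=-64tDE^3,& e_x=0 .
\end{array}
\]
In each case \eqref{lap} gives $|\lambda\check e-\check e_x|\ge c\,\mathcal E$ at $x=1$.

On the other hand, by \eqref{dU}, \eqref{feq} and \eqref{fest}, the remainder $r=[u]-e$ satisfies $r\preceq g_n$ and $\cH r=O(E_1)$ on some interval $[1-\eps,1]$. Since $g_n'(1)<1$, we have $g_n(x)+1-x\ge\sqrt n+c(1-x)$ there. Integrating $\cH r$ against $e^{-\lambda(1-x)-\lambda^2t}$ gives $\lambda\check r-\check r_x=O(\mathcal E/\lambda)$ at $x=1$. But $r=-e$ and $r_x=-e_x$ at that point, a contradiction.

So $D=0$ in all cases. Letting $n\to\infty$ in \eqref{dU} and \eqref{fest}, we obtain the following.

\begin{proposition}\label{pr:flat}
If $a_1,a_2\in\cA^\infty$ give the same data \eqref{trace}, then $[a]$ and $[S]$ vanish to infinite order at $0$. Moreover, on $(0,1]$,
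\[
f\preceq2+x,\qquad \cH f\preceq\sqrt{x^2+(2+x)^2}.
\]
\end{proposition}

\subsection{The second echo}

Fix $\nu<x_0/3$ so small that Proposition~\ref{pr:mellin} holds for both coefficients, and let $\eps=\nu/16$. We first use the data once more to show that, for some $c>0$,
\begin{equation}\label{gain}
f\preceq2+x+c\qquad\text{on }[2\eps,x_0].
\end{equation}

Multiply $f$ by a smooth cutoff in $t$, equal to one near $0$ and supported in $[0,t_0)$. This preserves all relations $\preceq$. Consider $\check f$ for complex $\lambda$ with $\re\lambda^2=\lambda_0^2$ and $\re\lambda\ge\lambda_0$, where $\lambda_0$ is large. Two integrations by parts in $t$ show that the transform of a smooth, cut off function $\preceq g$ is $O(|\lambda|^{-4}e^{-(g-\eps')\lambda_0})$ for every $\eps'>0$.

We solve the transformed equation on $[\eps,1]$ with the kernel
\[
\frac1{2\lambda}\bigl(e^{-\lambda|x-x'|}+\sigma e^{-\lambda(2-x-x')}\bigr).
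\]
By Proposition~\ref{pr:flat}, $\cH f\preceq2+x+c$ on this interval, and the boundary datum of $f$ at $x=1$ is $\preceq N$ for every $N$. Hence, for some $Z(\lambda)$,
\[
\check f=Z(\lambda)\bigl(e^{-\lambda x}+\sigma e^{-\lambda(2-x)}\bigr)+r,\qquad |r|+|r_x|\le C|\lambda|^{-4}e^{-(2+x+c)\lambda_0}.
\]
The measured trace of $f$ at $x_0$ equals that of $-[U]$, so it too is $\preceq N$ for every $N$. Evaluating at $x_0$ and at $\eps$, we find
\[
|Ze^{-\lambda x_0}|\le C|\lambda|^{-4}e^{-(2+x_0+c)\lambda_0},\qquad |Ze^{-\lambda\eps}|\le C_{\eps'}|\lambda|^{-4}e^{-(2+\eps-\eps')\lambda_0}.
\]
Since $\log|Ze^{-\lambda x}|$ is affine in $x$, we get $|\check f|\le C|\lambda|^{-4}e^{-(2+x+c)\lambda_0}$ on $[2\eps,x_0]$, with a smaller $c$. Laplace inversion with $\lambda_0=(2+x+c)/2t$ proves \eqref{gain}.

As $[S]$ is flat at $0$, the bound \eqref{gain} holds also for $[\Theta]$. Dividing by $E$ gives $|[\delta]|\le e^{-(1+x+c)/t}$ on $[\nu/8,3\nu]$. Recall that $d_i=\delta_i(\eta\sqrt t+d_i,t)$. So \eqref{deltax} and \eqref{delta0} yield, with $\eta_0=\nu\sqrt z$,
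\[
|[d](\eta,t)|\le e^{-cz}e^{-1/t-\eta_0/\sqrt t},\qquad |d_2(\eta,t)|\le e^{-1/t+\eta_0/\sqrt t}
\]
for $\eta\in I_z$ and $1/(4z)\le t\le4/z$.

For all $s,t>0$,
\[
(st)^{-z}\exp\Bigl(-\frac1s-\frac1t+\frac{\eta_0}{\sqrt s}-\frac{\eta_0}{\sqrt t}\Bigr)\le e^{\eta_0^2/4}(st)^{-z}e^{-2/\sqrt{st}}\le e^{\eta_0^2/4}(z/e)^{2z}.
\]
Put $Y_i=M_iy_i$. Then \eqref{mel1} and the last sentence of Proposition~\ref{pr:mellin} give
\[
\sup_{I_z}|[Y]|\;\sup_{I_z}|Y_2|\le e^{-cz}e^{\eta_0^2/4}\,\Gamma(z)^2 .
\]
By \eqref{ode} and interpolation, $\sup_{I_z}|Y_2'|\le Cz\sup_{I_z}|Y_2|$. By the mean value theorem there is $\eta_*\in I_z$ with $|[Y]'(\eta_*)|\le2\sup_{I_z}|[Y]|$. Now
\[
M_1M_2W=e^{-\Phi_1}\bigl([Y]Y_2'-[Y]'Y_2\bigr),
\]
and $|M_i|\ge e^{-Cz^{2/3}}\Gamma(z)$ by \eqref{key} and \eqref{Delta}. We conclude that $W(\eta_*,z)=O(e^{-cz})$.

By Proposition~\ref{pr:flat}, $[\alpha]=O(e^{-N\eta^2})$ for every $N$. By \eqref{gron}, the integrand in \eqref{W} is then at most $C_N\langle z\rangle\exp(-Ns^2+Cs\langle z\rangle^{1/2})$, for every $N$ and all complex $z$. This has two consequences. First, $G$ is an entire function of exponential type zero. Second, $G(z)-W(\eta_*,z)=O(e^{-z})$ as $z\to+\infty$, so that $G(z)=O(e^{-cz})$ there.

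Thus $G(z)G(-z)$ has type zero and tends to zero at both ends of the real axis. By the Phragm\'en--Lindel\"of principle and Liouville's theorem it vanishes. So $G\equiv0$, and Theorem~\ref{th:spec} gives our second main result.

\begin{theorem}\label{th:trace}
Let $\ell>0$, $\sigma\in\{1,-1\}$, $x_0\in(0,\ell]$ and $T>0$. If $a_1,a_2\in\cA^\infty$ produce the same data \eqref{trace} on $(0,T)$, then $a_1=a_2$ a.e.\ on $[0,1]$.
\end{theorem}

For the permeation experiment, the observation need not start at time zero.

\begin{corollary}
Let $\sigma=-1$ and let $\ell$ be known. Among positive coefficients in $C^\infty[0,1]$, the flux through either face on any time interval $(T_1,T_2)$, $0\le T_1<T_2$, determines $a$.
\end{corollary}

\begin{proof}
For $t>0$ the solution is smooth, and $u_x<0$ on $[0,\ell]$ by the maximum principle and Hopf's lemma. Regard the flux as a function $\mathsf q(u,t)>0$ of the level $u\in[0,1]$. The position $x(u,t)$ of that level satisfies $x_u=-a/\mathsf q$ and $x_t=\mathsf q_u$. Hence
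\[
a(u)\,\mathsf q_t=\mathsf q^2\mathsf q_{uu},\qquad \mathsf q_u(0,t)=\mathsf q_u(1,t)=0 .
\]
This parabolic problem is autonomous and analytic in the unknown $\mathsf q$, so its solution is analytic in $t>0$ \cite[Section 8.3]{Lunardi}. The data therefore determine the same flux for all $t>0$, and Theorem~\ref{th:flux} or Theorem~\ref{th:trace} applies.
\end{proof}

\begin{remark}
These are uniqueness results, and we claim no stability estimate. For small $T$ the information lies in exponentially small terms, so the inversion must be expected to be severely ill-posed. The proofs use the step input, the flat geometry and the absence of a reaction term, which together make the linearisation about $U$ autonomous. They do not cover a spherical sample.
\end{remark}

\end{document}
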